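\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Optimal factorization of banded permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every permutation, the least number of bandwidth 1 permutations whose product it is. The answer is a min--max formula, and an optimal factorization of a permutation of size $n$ and bandwidth $w$ can be found in $O(nw)$ steps. This replaces Panova's upper bound by the exact value and shows that parallel token swapping on a path is solvable in polynomial time. We also factor infinite periodic permutations optimally, and cyclic ones with at most one factor more than the optimum.
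\end{abstract}
\maketitle

\section{Introduction}\label{section:intro}

When data can be exchanged only between neighbors, the parallel time needed to permute it is the least number of bandwidth 1 factors of the permutation. Strang \cite{Strang} conjectured that $2w-1$ factors suffice for a permutation of bandwidth $w$. Panova \cite{Panova} proved this through the finer bound $\#M$, where $M=\{\pi_j-i \mid i<j,\ \pi_i>\pi_j\}$, and other proofs of the conjecture appear in \cite{ALSY} and \cite{SE}. The same number is studied under the names of routing via matchings \cite{ACG}, parallel token swapping and tangle height. The best efficient method so far has been the odd--even transposition sort, which uses at most one factor more than necessary; see Sado and Igarashi \cite{SI} and Kawahara, Saitoh and Yoshinaka \cite{KSY}. The exact algorithm of Firman et al.\ \cite{Tangles} takes superexponential time. Whether the optimum can be computed efficiently is asked in \cite{TanglesOpen}, and Bansal, G\"unl\"uk and Shapley \cite{BGS} list it as a question open for over three decades. Here we answer it.

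A permutation $\pi=\pi_1\ldots\pi_n$ has \textbf{bandwidth $w$} if $|\pi_i-i|\leq w$ for all $i$. A permutation of bandwidth 1 will be called a \textbf{layer}; it is a possibly empty product of mutually nonadjacent transpositions $s_i=(i,i+1)$. Let $\rt(\pi)$ be the least number of layers with product $\pi$.

A \textbf{cut} is a pair $(i,j)$ with $0\leq i,j\leq n$, and $i$ is its \textbf{row}. Its \textbf{counts} are
$$a(i,j)=\#\{p\leq i \mid \pi_p>j\},\qquad b(i,j)=\#\{p>i \mid \pi_p\leq j\},$$
and we put $d(i,j)=a(i,j)+b(i,j)$. The cut is \textbf{active} if both counts are positive.

A \textbf{tour} is a cyclic sequence $Z=(z_1,\ldots,z_{2m})$ of active cuts $z_r=(i_r,j_r)$, with $m\geq 1$ and repetitions allowed, whose \textbf{steps}
$$\delta_r=j_r-j_{r+1}\quad(r\text{ odd}),\qquad \delta_r=i_r-i_{r+1}\quad (r\text{ even})$$
are all at least $-1$. Its length is $|Z|=2m$ and its \textbf{weight} is
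$$W(Z)=\sum_{r=1}^{2m} d(z_r)+\#\{r \mid \delta_r \text{ is odd}\}.$$

The exact number of factors is given by the largest mean weight of a tour.

\begin{theorem}\label{main}
For every permutation $\pi\neq\id$,
$$\rt(\pi)=\max_{Z}\left\lceil \frac{W(Z)}{|Z|}\right\rceil-1,$$
where $Z$ ranges over the tours of $\pi$.
\end{theorem}

Let $D$ be the largest value of $d$ on an active cut. The tour that visits one such cut twice has mean weight $D$, and no tour has mean weight above $D+1$. So the theorem identifies when the last factor is needed.

\begin{cor}\label{dichotomy}
We have $\rt(\pi)=D$ if some tour has more than $\sum_r (D-d(z_r))$ odd steps, and $\rt(\pi)=D-1$ otherwise.
\end{cor}

\begin{theorem}\label{algorithm}
A factorization of a permutation $\pi\in S_n$ of bandwidth $w\geq 1$ into exactly $\rt(\pi)$ layers can be computed in $O(nw)$ steps.
\end{theorem}

This running time is of the order of the output in the worst case, since $\pi$ may have on the order of $nw$ inversions. As an example, take
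$$\pi=236149578=(s_1s_5s_8)(s_2s_4s_7)(s_3s_6).$$
Panova's bound is $\#M=5$, the odd--even sort takes 4 rounds with either starting parity, and $\rt(\pi)=3$. For the direct sum of $(w+1)12\ldots w$ and $23\ldots(w+1)1$ we have $\#M=2w-1$ and $\rt=w$.

Panova also factors infinite periodic and cyclically banded permutations. In Section \ref{section:cyclic} we find optimal factorizations in the periodic case. In the cyclic case we come within one factor of the optimum, where the best previous guarantee was twice the optimum, plus one for odd $n$ \cite{BGS}.

The proofs rest on the fact that the odd--even sort becomes optimal once suitable dummy entries are inserted into $\pi$. In the example one entry is enough: the sort takes only 3 rounds on $2,3,6,1,\mathbf{7},4,10,5,8,9$. The places for the dummy entries are found from a system of difference constraints, and tours are the cycles of that system.

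\section{Padded permutations}\label{section:padding}

We compose permutations as functions, so $\pi s_i$ is $\pi$ with the entries in positions $i$ and $i+1$ exchanged. Congruences in this section are modulo 2, and $[P]$ is 1 if the statement $P$ holds and 0 otherwise. A subscript on $a$, $b$ or $d$ names the permutation when it is not clear from the context.

The counts are the usual rank functions of the Bruhat order \cite[Chapter 2]{BB}. In passing from $(i-1,j)$ to $(i,j)$, either $\pi_i>j$ and $a$ increases by 1, or $\pi_i\leq j$ and $b$ decreases by 1. Hence
\begin{equation}\label{diff}
a(i,j)-b(i,j)=i-j.
\end{equation}
We will also use the following immediate facts.
\begin{itemize}
\item[(F1)] Let $(i,j)$ be active with counts $a,b$. If $\pi_i\leq j$, then $(i-1,j)$ is active with counts $a,b+1$. If $\pi_{i+1}>j$, then $(i+1,j)$ is active with counts $a+1,b$.
\item[(F2)] Right multiplication by $s_i$ changes the counts only in row $i$. Exchanging two entries that form an inversion does not increase any count.
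\item[(F3)] Only the identity has no active cut, since a descent $\pi_i>\pi_{i+1}$ makes $(i,\pi_{i+1})$ active.
\end{itemize}

A layer has \textbf{parity} $\eps\in\{0,1\}$ if it involves only transpositions $s_i$ with $i\equiv\eps$. A permutation $\tau$ is \textbf{$(T,\eps)$-alternating} if $\tau\rho^1\cdots\rho^T=\id$ for some layers $\rho^t$ of parity $\eps+t-1$. It is \textbf{$T$-alternating} if this holds for some $\eps$. The first lemma is a form of the known analysis of the odd--even sort (compare \cite{SI,KSY}); we include a proof.

\begin{lemma}\label{oddeven}
A permutation $\tau$ is $(T,\eps)$-alternating if and only if
\begin{equation}\label{crit}
d(i,j)\leq T+[i\equiv\eps]\quad\text{for every active cut }(i,j).
\end{equation}
In that case each layer may be taken to undo all current descents of its parity.
\end{lemma}

\begin{proof}
We use induction on $T$. For $T=0$ both conditions say that $\tau=\id$, because an active cut has $d\geq 2$. Let $T\geq 1$.

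Suppose that $\tau$ is $(T,\eps)$-alternating. By (F2) and the induction hypothesis for $\tau\rho^1$, the active cuts in rows $i\not\equiv\eps$ have $d\leq T$. Let $(i,j)$ be active with $i\equiv\eps$. If both of its counts are 1, then $d(i,j)=2\leq T+1$. Otherwise one of $(i\pm1,j)$ is active, and again $d(i,j)\leq T+1$.

Conversely, assume \eqref{crit}, and let $\tau'$ be obtained from $\tau$ by undoing all descents at indices $i\equiv\eps$. In rows $i\not\equiv\eps$ the active cuts of $\tau'$ still have $d\leq T$. Let $(i,j)$ be active for $\tau'$ with $i\equiv\eps$. Since $\tau'_i<\tau'_{i+1}$, we have $\tau'_i\leq j$ or $\tau'_{i+1}>j$. By (F1), a neighboring row has an active cut whose value of $d$ is larger by 1, so $d_{\tau'}(i,j)\leq T-1$. By induction $\tau'$ is $(T-1,\eps+1)$-alternating.
\end{proof}

A \textbf{padding} of $\pi$ is a permutation $\tau$ together with increasing sequences $\alpha$ and $\beta$ such that $\tau_{\alpha_p}=\beta_{\pi_p}$ for all $p$. In other words, $\tau$ contains $\pi$ as a pattern. The entries in the positions $\alpha_p$ are \textbf{old} and the others are \textbf{new}. A cut $(x,y)$ of $\tau$ \textbf{induces} the cut $(i,j)$ of $\pi$, where $i$ is the number of old positions $\leq x$ and $j$ is the number of old values $\leq y$. Every cut of $\pi$ is induced by some cut of $\tau$. The counts of $(i,j)$ are obtained from those of $(x,y)$ by ignoring the new entries, so they are no larger.

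Call an integer sequence $u$ a \textbf{slot sequence} if $u_p\leq u_{p+1}$ and $u_p<u_{p+2}$ for all $p$. A \textbf{$T$-certificate} for $\pi$ is a pair of slot sequences $u_1,\ldots,u_n$ and $v_1,\ldots,v_n$ such that every active cut $(i,j)$ satisfies
\begin{align}
v_{j+1}-u_i&\leq T-a(i,j),\tag{A}\\
u_{i+1}-v_j&\leq 1-b(i,j).\tag{B}
\end{align}
One may think of $u_p$ as the comparator of the first round that receives position $p$, and of $v_q$ as the comparator of the last round that delivers the value $q$.

\begin{prop}\label{equiv}
For $T\geq 0$ the following are equivalent.
\begin{itemize}
\item[(a)] $\rt(\pi)\leq T$.
\item[(b)] $\pi$ has a $T$-alternating padding.
\item[(c)] $\pi$ has a $T$-certificate.
\end{itemize}
\end{prop}

\begin{proof}[Proof that (a) implies (b)]
If $T\leq 1$, then $\pi$ is a direct sum of blocks $1$ and $21$. Replacing each block $1$ by $12$ gives a $T$-alternating padding.

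Let $T\geq 2$ and write $\pi=\pi'\rho$, where $\rho$ is a layer and $\rt(\pi')\leq T-1$. By induction $\pi'$ has a $(T-1,\eps)$-alternating padding $\tau$. The following two operations keep $\tau$ $(T-1,\eps)$-alternating.
\begin{itemize}
\item[(i)] Deleting two new entries in adjacent positions. Each cut of the smaller permutation is induced by a cut of $\tau$ in a row of the same parity, so \eqref{crit} is preserved.
\item[(ii)] Exchanging the entries in positions $x$ and $x+1$, where $x\equiv\eps$. As $T-1\geq 1$, the exchange can be absorbed into the first layer.
\end{itemize}
By (i) we may assume that no two new entries are adjacent. For each $s_p$ in $\rho$, consider the $p$th and $(p+1)$st old entries of $\tau$. If a new entry separates them, say in position $x$, then one of $x-1$ and $x$ is congruent to $\eps$, and (ii) moves the new entry out of the way. These moves involve disjoint sets of positions, and they keep the old entries in the same order.

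Now each pair of entries that $\rho$ exchanges occupies adjacent positions $x,x+1$. Exchange the pairs with $x\equiv\eps$ by (ii). The remaining exchanges form a layer of parity $\eps+1$, and applying it produces a $(T,\eps+1)$-alternating padding of $\pi$.
\end{proof}

\begin{proof}[Proof that (b) implies (c)]
Given a $(T,\eps)$-alternating padding, define the slot sequences
\begin{equation}\label{uv}
u_p=\left\lfloor\frac{\alpha_p+\eps}{2}\right\rfloor,\qquad
v_q=\left\lfloor\frac{\beta_q+T-1+\eps}{2}\right\rfloor .
\end{equation}
Let $(i,j)$ be an active cut of $\pi$ with counts $a,b$. Every cut $(x,y)$ with $\alpha_i\leq x<\alpha_{i+1}$ and $\beta_j\leq y<\beta_{j+1}$ induces it, and is therefore active. By \eqref{diff} we have $d_\tau(x,y)=2a_\tau(x,y)+y-x=2b_\tau(x,y)+x-y$, so Lemma \ref{oddeven} gives
$$2a+y\leq T+x+[x\equiv\eps],\qquad 2b+x-[x\equiv\eps]\leq T+y.$$
In the first inequality take $x=\alpha_i$ and $y=\beta_{j+1}-1$. Then $x+[x\equiv\eps]=2u_i+1-\eps$, so $\beta_{j+1}+T-1+\eps\leq 2(u_i+T-a)+1$, which gives (A). In the second take $x=\alpha_{i+1}-1$ and $y=\beta_j$. Then $x-[x\equiv\eps]=2u_{i+1}-1-\eps$, so $2(u_{i+1}+b-1)\leq\beta_j+T-1+\eps$, which gives (B).
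\end{proof}

\begin{proof}[Proof that (c) implies (a)]
Adding (A) and (B) shows that $d\leq T+1$ on active cuts. For $T=0$ this forces $\pi=\id$. Let $T\geq 1$. We will remove one layer from $\pi$ and produce a $(T-1)$-certificate for what is left.

Let $\rho$ be the product of the $s_p$ with $u_p=u_{p+1}$ and $\pi_p>\pi_{p+1}$. It is a layer because $u_p<u_{p+2}$. Put $\pi'=\pi\rho$. Set $v_{n+1}=v_n+1$ and
$$Y_q=v_q+v_{q+1}-q.$$
The sequence $Y$ is nondecreasing, since $Y_{q+1}-Y_q=v_{q+2}-v_q-1\geq0$.

Define $u'_p=u_p+\eta_p$ as follows. If $u_p=u_{p+1}$, let $\eta_p=0$ and $\eta_{p+1}=1$. If $p$ is \textbf{single}, meaning that the value $u_p$ occurs only once in $u$, let
\begin{equation}\label{rule}
\eta_p=[\,Y_{\pi_p}\geq 2u_p+T-p\,].
\end{equation}
Then $u'$ is nondecreasing. It takes each value at most once with $\eta=0$ and at most once with $\eta=1$, so it is a slot sequence. We claim that $(u',v)$ is a $(T-1)$-certificate for $\pi'$.

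Let $(i,j)$ be active for $\pi'$, with counts $a',b'$. By (F2) it is active for $\pi$, with counts at least $a',b'$. Also, $\pi$ and $\pi'$ have the same counts in every row $k$ with $u_k<u_{k+1}$. This applies to the rows $i\pm 1$ wherever they are used below.

We first prove that $v_{j+1}\leq u'_i+T-1-a'$. If $\eta_i=1$, this follows from (A). If $\eta_i=0$, then $u'_i=u_i$ and there are three cases.
\begin{itemize}
\item $\pi'_i\leq j$. By (F1), the cut $(i-1,j)$ is active with first count $a'$. Apply (A) to it and use $u_{i-1}<u_i$.
\item $\pi'_i>j$ and $u_i=u_{i+1}$. Then $\pi'_{i+1}>\pi'_i>j$, so $(i+1,j)$ is active with first count $a'+1$. Apply (A) to it.
\item $\pi'_i>j$ and $i$ is single. Then $\pi_i=\pi'_i$, so $Y_j\leq Y_{\pi_i}\leq 2u_i+T-i-1$ by \eqref{rule}. By (B) we have $v_j\geq u_{i+1}-1+b'\geq u_i+b'$. Hence
$$v_{j+1}=Y_j+j-v_j\leq u_i+T-1-(b'+i-j)=u_i+T-1-a'.$$
\end{itemize}

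Next we prove that $v_j\geq u'_{i+1}-1+b'$. If $\eta_{i+1}=0$, this follows from (B). If $\eta_{i+1}=1$, we need $v_j\geq u_{i+1}+b'$, and again there are three cases.
\begin{itemize}
\item $\pi'_{i+1}>j$. The cut $(i+1,j)$ is active with second count $b'$. Apply (B) to it and use $u_{i+2}>u_{i+1}$.
\item $\pi'_{i+1}\leq j$ and $u_i=u_{i+1}$. Then $\pi'_i<\pi'_{i+1}\leq j$, so $(i-1,j)$ is active with second count $b'+1$. Apply (B) to it.
\item $\pi'_{i+1}\leq j$ and $i+1$ is single. Then $Y_j\geq Y_{\pi_{i+1}}\geq 2u_{i+1}+T-i-1$ by \eqref{rule}. By (A) we have $v_{j+1}\leq u_i+T-a'\leq u_{i+1}-1+T-a'$. Hence
$$v_j=Y_j+j-v_{j+1}\geq u_{i+1}+a'-i+j=u_{i+1}+b'.$$
\end{itemize}
This proves the claim. By induction $\rt(\pi')\leq T-1$, so $\rt(\pi)\leq T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every condition on a $T$-certificate has the form $x-y\leq c$, with unknowns $x,y$ and an integer $c$. Draw an arc of length $c$ from $y$ to $x$ for each condition. Such a system has an integer solution if and only if the resulting graph has no closed walk of negative length \cite[Section 24.4]{CLRS}.

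The slot conditions give arcs $u_{p+1}\to u_p$ of length $0$ and $u_{p+2}\to u_p$ of length $-1$, and likewise for $v$. With these arcs one can go from index $p$ to index $p'$ exactly when $p'\leq p$, and the shortest way has length $-\lfloor (p-p')/2\rfloor$. Each active cut gives an arc $u_i\to v_{j+1}$ of length $T-a(i,j)$ and an arc $v_j\to u_{i+1}$ of length $1-b(i,j)$.

A closed walk must use arcs of these last two kinds alternately. Let them come from the cuts $z_1,\ldots,z_{2m}$, starting with one of type (A). After the $r$th of these arcs the index has to drop by $\delta_r+1$. So the sequences of cuts that occur are exactly the tours. The shortest closed walk that follows a tour $Z$ has length
$$m(T+1)-\sum_{r\text{ odd}}a(z_r)-\sum_{r\text{ even}}b(z_r)-\sum_r\lceil\delta_r/2\rceil .$$
By \eqref{diff},
$$2a(z_r)+\delta_r=d(z_r)+i_r-j_{r+1}\ \ (r\text{ odd}),\qquad 2b(z_r)+\delta_r=d(z_r)+j_r-i_{r+1}\ \ (r\text{ even}).$$
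The terms $i_r$ and $j_r$ cancel around the tour, so the length equals $m(T+1)-W(Z)/2$. By Proposition \ref{equiv}, $\rt(\pi)\leq T$ if and only if $W(Z)/|Z|\leq T+1$ for every tour $Z$.
\end{proof}

The Bellman--Ford algorithm now finds a certificate in polynomial time. To reach $O(nw)$, we show that each unknown can be confined to two values in advance.

Let $\pi\neq\id$ and $T=D-1$. Call an active cut \textbf{critical} if $d=D$, and let $k_1<\cdots<k_s$ be the rows that contain critical cuts. The \textbf{level} of a critical cut in row $k_r$ is the number of $t<r$ with $k_t\not\equiv k_{t+1}$. Let $f_p$ be the largest level of a critical cut $(i,j)$ with $i<p$, and let $g_q$ be the largest level of one with $j<q$. If there is no such cut, the value is $0$.

\begin{lemma}\label{minimal}
If $\rt(\pi)=T$, then $\pi$ has a $(T,\eps)$-alternating padding with $\eps\equiv k_1$ such that, for all $p$ and $q$,
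$$\alpha_p-p\in\{f_p,f_p+1\},\qquad \beta_q-q\in\{g_q,g_q+1\}.$$
\end{lemma}

\begin{proof}
Among all $T$-alternating paddings choose one, $\tau$, with the least number $K$ of new entries, and let $\eps$ be its parity. By (F2) and Lemma \ref{oddeven} we may assume that the new entries increase from left to right. Let $F(x)$ be the number of new positions $\leq x$ and $G(y)$ the number of new values $\leq y$. If $(x,y)$ induces $(i,j)$, then $x=i+F(x)$, $y=j+G(y)$ and
$$d_\tau(x,y)=d_\pi(i,j)+|F(x)-G(y)|.$$
If $(i,j)$ is critical, \eqref{crit} forces $x\equiv\eps$ and $F(x)=G(y)$. In particular this holds for $(x,y)=(\alpha_i,\beta_j)$. So a critical cut has a \textbf{height} $h=\alpha_i-i=\beta_j-j$, which equals $F(x)$ for every $(x,y)$ inducing it, and $i+h\equiv\eps$.

We claim that each of $0,1,\ldots,K$ is a height. Suppose that $h$ is not. Then $K\geq 1$. Delete the $h$th and $(h+1)$st new entries, of which only one exists if $h=0$ or $h=K$. All active cuts of the resulting padding $\tilde\tau$ have $d\leq T+1$. Take one with $d=T+1$, and let $(x,y)$ be a cut of $\tau$ inducing it. By \eqref{crit} we have $x\equiv\eps$, and no deleted entry is counted in $d_\tau(x,y)$.

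If $F(x)=h$, then $G(y)<h$ would make the $h$th new entry count, and $G(y)>h$ would make the $(h+1)$st count. So $G(y)=h$, no new entry is counted, and $(x,y)$ induces a critical cut of height $h$, which we excluded. Hence $F(x)\neq h$.

The number of deleted entries in positions $\leq x$ is therefore even if $h>0$, and equal to 1 if $h=0$. Thus all active cuts of $\tilde\tau$ with $d=T+1$ lie in rows of one parity. By Lemma \ref{oddeven}, $\tilde\tau$ is $T$-alternating. This contradicts the choice of $K$ and proves the claim.

The height depends only on the row and is nondecreasing in it. By the claim it is $0$ in row $k_1$ and grows by at most 1 from $k_r$ to $k_{r+1}$. Since $i+h\equiv\eps$, heights coincide with levels and $\eps\equiv k_1$.

Finally, $\alpha_p-p$ is nondecreasing in $p$ and lies between $0$ and $K$, so it is at least $f_p$. If it were at least $f_p+2$, a critical cut of level $f_p+1$ would exist and would lie in a row $i<p$, against the definition of $f_p$. The same argument applies to $\beta_q-q$.
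\end{proof}

\begin{proof}[Proof of Theorem \ref{algorithm}]
Assume $\pi\neq\id$. An active cut has $a(i,j)\leq i+w-j$ and $b(i,j)\leq j+w-i$. Hence $|i-j|<w$ and $D\leq 2w$. We can tabulate the counts in this band row by row, and then find $D$, $f$ and $g$, in $O(nw)$ steps. The system for a $T$-certificate has $2n$ unknowns, each of which occurs in $O(w)$ inequalities. With $T=D-1$, proceed as follows.
\begin{enumerate}
\item Initialize $u$ and $v$ by \eqref{uv}, with $p+f_p$ in place of $\alpha_p$, with $q+g_q$ in place of $\beta_q$, and with $\eps\equiv k_1$.
\item While some inequality $x-y\leq c$ of the system is violated, raise $y$ by 1. Stop with failure if an unknown is raised twice.
\item If there was no failure, remove $T$ layers from $\pi$ as in the proof that (c) implies (a). Otherwise run the odd--even sort for $D$ rounds.
\end{enumerate}

Suppose that $\rt(\pi)=T$. By Lemma \ref{minimal} and \eqref{uv}, there is a certificate in which each unknown exceeds its initial value by 0 or 1. The current values never exceed those of this certificate: if $x-y>c$, then its values $x^*,y^*$ satisfy $y^*\geq x^*-c\geq x-c>y$. So step (2) does not fail. Consequently a failure means that $\rt(\pi)=D$, and then $D$ rounds sort $\pi$ by Lemma \ref{oddeven}. If there is no failure, step (2) ends with a certificate, and $T$ is optimal by Corollary \ref{dichotomy}.

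An inequality needs to be examined again only when one of its two unknowns is raised, so step (2) takes $O(nw)$ operations. Step (3) has at most $2w$ rounds of $O(n)$ operations each.
\end{proof}

\section{Periodic and cyclic permutations}\label{section:cyclic}

Let $n\geq 3$. A permutation $\pi$ of $\Z$ is \textbf{$n$-periodic} if $\pi_{p+n}=\pi_p+n$ for all $p$. Its cuts are the pairs $(i,j)\in\Z^2$, and their counts are finite. The difference $a(i,j)-b(i,j)-(i-j)$ is a constant, the \textbf{shifting index} $\si(\pi)$ of \cite{Panova}. Summing over $i=j=1,\ldots,n$ shows that $n\si(\pi)=\sum_{p=1}^n(\pi_p-p)$.

Following \cite{LS}, we call $\pi$ \textbf{centered} if $\si(\pi)=0$, that is, if \eqref{diff} holds. Subtracting $\si(\pi)$ from every entry centers $\pi$; this accounts for the power of the shift in Panova's factorization. For centered $\pi$, let $\rt_n(\pi)$ be the least number of $n$-periodic layers with product $\pi$, where a layer is again a product of mutually nonadjacent $s_i$. A slot sequence indexed by $\Z$ has \textbf{increment} $N$ if $u_{p+n}=u_p+N$ for all $p$.

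\begin{theorem}\label{periodic}
Let $\pi$ be a centered $n$-periodic permutation of bandwidth $w$. Then $\rt_n(\pi)\leq T$ if and only if $\pi$ has a $T$-certificate whose two sequences have a common increment $N$ with $n/2\leq N\leq n$. An optimal factorization can be found in time polynomial in $n$ and $w$.
\end{theorem}

\begin{proof}
We follow the proof of Proposition \ref{equiv}, performing each operation in all periods at once. A padding is now a centered permutation $\tau$ of even period $2N$, with increasing sequences $\alpha,\beta$ such that $\tau_{\alpha_p}=\beta_{\pi_p}$, $\alpha_{p+n}=\alpha_p+2N$ and $\beta_{q+n}=\beta_q+2N$. After inserting or deleting entries we renumber positions and values consecutively, and shift the values so that the result is centered. This does not affect the counts, which depend only on relative order.

Facts (F1)--(F3) hold for centered permutations. Because $2N$ is even, the layers in Lemma \ref{oddeven} are $2N$-periodic, and the lemma holds with the same proof.

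In the proof that (a) implies (b), the padding for $T\leq 1$ has even period. Operation (i) lowers the period by 2 and preserves the parities of the remaining positions. Applying (i) to the final padding until no two new entries are adjacent gives $n\leq 2N\leq 2n$. The sequences \eqref{uv} then have increment $N$.

In the proof that (c) implies (a), both sides of the inequality in \eqref{rule} grow by $2N-n$ when $p$ grows by $n$. So $\rho$ is $n$-periodic and $u'$ has increment $N$. The rest of that proof is unchanged.

For the algorithm, the bounds $a(i,j)\leq i+w-j$ and $b(i,j)\leq j+w-i$ show that $u_p=p$, $v_q=q+w$ is a $(2w+1)$-certificate. For each $T\leq 2w+1$ and each $N$, the conditions form a system of $O(nw)$ difference constraints in $2n$ unknowns, which the Bellman--Ford algorithm solves.
\end{proof}

Now let $\sigma\in S_n$, and allow also the transposition $s_0=(n,1)$, with adjacency taken modulo $n$. Let $\rt^\circ(\sigma)$ be the least number of such cyclic layers with product $\sigma$. This is the routing problem on a cycle. A \textbf{lift} of $\sigma$ is a centered $n$-periodic permutation that reduces to $\sigma$ modulo $n$. Cyclic layers correspond to $n$-periodic layers, so $\rt^\circ(\sigma)$ is the minimum of $\rt_n(\pi)$ over all lifts $\pi$. A lift attaining the minimum has bandwidth $\rt^\circ(\sigma)$.

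The new difficulty is the choice of the lift. We handle it by uncrossing and rounding, an idea taken from the work of Schrijver, Seymour and Winkler \cite{SSW} on ring loading.

\begin{lemma}\label{lift}
Given $\sigma$, $T$ and slot sequences $u,v$ with a common increment, one can in polynomial time find a lift $\pi$ with $-n\leq\pi_p-p<n$ for which $(u,v)$ is a $T$-certificate, or decide that there is none.
\end{lemma}

\begin{proof}
Let $e$ be the $n$-periodic permutation that reduces to $\sigma$ and has $p\leq e_p<p+n$. The lifts in question are $\pi_p=e_p-n\phi_p$, where $\phi_{p+n}=\phi_p\in\{0,1\}$ and $\phi_1+\cdots+\phi_n=\si(e)$. Their counts satisfy
\begin{equation}\label{sums}
a(i,j)=\sum_{p\leq i,\ e_p>j}(1-\phi_p)\quad (j\geq i),\qquad
b(i,j)=\sum_{p>i,\ e_p\leq j+n}\phi_p\quad (j<i).
\end{equation}
By \eqref{diff}, the cut is active exactly when the displayed count is positive, and both (A) and (B) are upper bounds on that count. So the requirement at $(i,j)$ is that the sum in \eqref{sums} be at most a known nonnegative integer. The sum is empty for $|i-j|\geq n$. By periodicity we are left with $O(n^2)$ linear inequalities in $\phi_1,\ldots,\phi_n$.

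Relax to $0\leq\phi_p\leq 1$. If this linear program is infeasible, there is no lift. Otherwise take a solution maximizing $\sum_{p=1}^n(e_p-p)\phi_p$, and call $p\in\Z$ fractional if $0<\phi_p<1$.

Suppose that $p<q$ are fractional and $e_p>e_q$. Then $e_p-p>e_q-q$, so $p$ and $q$ lie in different classes modulo $n$. Raise $\phi$ slightly on the class of $p$ and lower it equally on the class of $q$. A sum of the first kind in \eqref{sums} that contains $q+kn$ also contains $p+kn$. A sum of the second kind that contains $p+kn$ also contains $q+kn$. So no sum increases while the objective does, a contradiction. Thus $e$ is increasing on the fractional indices, and the fractional indices in any one sum are consecutive among all fractional indices.

Choose $\Phi:\Z\to\mathbb{R}$ with $\Phi(0)=0$ such that $\Phi(p)-\Phi(p-1)$ is $\phi_p$ for fractional $p$ and $0$ for other $p$. Then $\Phi(p+n)-\Phi(p)$ is a constant integer. Replace each fractional $\phi_p$ by $\lfloor\Phi(p)\rfloor-\lfloor\Phi(p-1)\rfloor$. The result is a periodic $0$--$1$ sequence with the same sum over a period. Each sum in \eqref{sums} changes by less than 1 and becomes an integer, so it still obeys its integer bound.
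\end{proof}

\begin{theorem}\label{cyclic}
In time polynomial in $n$ one can factor any $\sigma\in S_n$ into at most $\rt^\circ(\sigma)+1$ cyclic layers, and into exactly $\rt^\circ(\sigma)$ of them if $\rt^\circ(\sigma)<n/2$.
\end{theorem}

\begin{proof}
Let $\sigma\neq\id$ and $R=\rt^\circ(\sigma)$. We run three procedures and keep the shortest factorization found.

First, there is at most one lift with $|\pi_p-p|<n/2$ for all $p$. If it exists, apply Theorem \ref{periodic} to it. This is optimal when $R<n/2$.

Second, apply Theorem \ref{algorithm} to $\sigma$. It gives at most $D\leq n$ layers, which is enough when $R\geq n-1$.

Third, suppose that $R\leq n-2$, and let $\pi$ be an optimal lift. It has an $R$-alternating padding of even period, which has at least one new entry per period if $n$ is odd. Delete all new entries, except for one per period when $n$ is odd. The active cuts still have $d\leq R+1$, so the result is $(R+1)$-alternating by Lemma \ref{oddeven}. By \eqref{uv}, $\pi$ has an $(R+1)$-certificate with increment $N=\lceil n/2\rceil$.

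There are few candidates for this certificate. The positive integers $u_{p+2}-u_p$, for $1\leq p\leq n$, add up to $2N$. For even $n$ they all equal 1, and $u$ is determined by $u_1$ and $u_2-u_1\in\{0,1\}$. For odd $n$ exactly one of them equals 2, and its index determines $u$ up to a constant. The same holds for $v$. We may normalize $u_1=0$. Then (A) and (B), applied to an active cut with $1\leq i\leq n$ and $|i-j|<n$, give $|v_1|=O(n)$.

This leaves $O(n^3)$ pairs $(u,v)$. Apply Lemma \ref{lift} to each of them, for each $T\leq n-1$. Some pair succeeds with $T=R+1$, and Theorem \ref{periodic} turns the lift found into a factorization with at most $R+1$ layers.
\end{proof}

We do not know whether the extra layer in Theorem \ref{cyclic} can be avoided in polynomial time when $\rt^\circ(\sigma)\geq n/2$.

\end{document}
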